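\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathfrak d}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathfrak X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[3D hydroelastic waves]{Global regularity for the 3D hydroelastic wave system in finite and infinite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence and scattering for small three-dimensional flexural-gravity waves beneath a nonlinear elastic sheet with Willmore bending energy. The depth may be finite or infinite. The sheet may also carry a tension, of which one positive value is excluded in finite depth. The data are smooth, also in the angular variable, and need only logarithmic decay in space. The highest energy stays bounded for all time.
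\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study an ideal fluid whose free surface is covered by a thin elastic sheet. The standard example is the ocean under floating ice. The sheet moves with the fluid, and its resistance to bending exerts a pressure which depends nonlinearly on four derivatives of the surface. The resulting waves are called hydroelastic, or flexural-gravity, waves.

Does a small localized disturbance of the flat sheet remain smooth and disperse? There is no damping, and the equations are quasilinear with quadratic terms. These terms cannot be removed by a normal form, because there are many three-wave resonances. Hydroelastic resonant triads have in fact been observed in experiments \cite{DBF}. Moreover, the group velocity typically has a minimum at a positive frequency, so that even linear waves decay no faster than $t^{-5/6}$.

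In this paper we answer the question affirmatively in three dimensions.

\subsection{The hydroelastic wave system}

Let $\dd\in(0,\infty]$ be the depth. The fluid is incompressible and irrotational, and it occupies the region $\{(x,y):x\in\R^2,\ -\dd<y<h(t,x)\}$. We use the massless sheet model of Plotnikov--Toland \cite{PT}, together with a tension $\sigma\ge0$. After scaling, gravity and flexural rigidity are equal to $1$, and the potential energy is
\[
\mathcal P(h)=\int_{\R^2}\frac12h^2+\sigma\big(\sqrt{1+|\nabla h|^2}-1\big)+\frac12\mathcal M^2\sqrt{1+|\nabla h|^2}\,dx,\qquad \mathcal M=\nabla\cdot\frac{\nabla h}{\sqrt{1+|\nabla h|^2}}.
\]
Let $\psi$ be the trace of the velocity potential on the surface. Let $G(h)$ be the Dirichlet--Neumann operator, with the Neumann condition on the bottom if $\dd<\infty$. The equations of motion are
\begin{equation}\label{system}
\left\{\begin{aligned}
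\p_th&=G(h)\psi,\\
\p_t\psi&=-h+\sigma\mathcal M-\Big(\Delta_h\mathcal M+\frac12\mathcal M^3-2\mathcal M\mathcal K\Big)-\frac12|\nabla\psi|^2+\frac{(G(h)\psi+\nabla h\cdot\nabla\psi)^2}{2(1+|\nabla h|^2)},
\end{aligned}\right.
\end{equation}
where $\Delta_h$ and $\mathcal K$ are the Laplace--Beltrami operator and the Gauss curvature of the surface. These are Hamilton's equations $\p_th=\delta\HH/\delta\psi$, $\p_t\psi=-\delta\HH/\delta h$ for
\[
\HH=\frac12\int_{\R^2}\psi\,G(h)\psi\,dx+\mathcal P(h),
\]
see \cite{Za,GP}. The dispersion relation is
\[
\Lambda(r)=\sqrt{a(r)b(r)},\qquad a(r)=1+\sigma r^2+r^4,\qquad b(r)=r\tanh(\dd r),
\]
with $b(r)=r$ if $\dd=\infty$. We use the same letters for the multipliers $\Lambda(|\nabla|)$, $a(|\nabla|)$, $b(|\nabla|)$.

\subsection{Previous results}

For the local theory of hydroelastic waves in $2D$, see Ambrose--Siegel \cite{AS}, Liu--Ambrose \cite{LA} and Wan--Yang \cite{WY}. The last paper reaches low regularity and also proves cubic energy estimates. Local well-posedness in $3D$ is due to Z.~Wang and J.~Yang \cite{WaY}. Three-dimensional solitary waves have been computed numerically, see \cite{TPVM}.

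Global results are known for some related models. For a $2D$ fluid under a linear beam with inertia, which leads to an equation of Schr\"odinger type, see Alazard--Kukavica--Tuffaha \cite{AKT} and Alazard--Shao--Yang \cite{ASY}. For unidirectional asymptotic models with dissipation, see \cite{AGZ}. We are not aware of a global regularity result for \eqref{system}.

For $3D$ water waves without a sheet, small data global regularity in infinite depth was proved by Germain--Masmoudi--Shatah \cite{GMS1} and Wu \cite{Wu} for gravity waves, and in \cite{GMS2} for capillary waves. X.~Wang \cite{W1,W2} treated both problems above a flat bottom. For deep gravity waves, Zheng \cite{Zh} reduced the localization to an arbitrarily small power weight, and Ifrim--Pineau--Tataru \cite{IPT} recently removed it. Gravity waves have no nontrivial three-wave resonances.

The closest work is that of Deng--Ionescu--Pausader--Pusateri \cite{DIPP} on gravity-capillary waves in infinite depth, where slow decay and quadratic resonances also occur together. The system \eqref{system} is of higher order. In finite depth it also has resonances between very long waves and short waves with the same group velocity.

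\subsection{Main result}

We use the canonical complex variable
\begin{equation}\label{defz}
z=(a/b)^{1/4}h+i(b/a)^{1/4}\psi .
\end{equation}
Let $\Omega=x_1\p_2-x_2\p_1$, and define
\[
\|z\|_{Y^n}=\sum_{k=0}^n\|\Omega^kz\|_{H^{5/4+5(n-k)/2}(\R^2)}.
\]

\begin{theorem}\label{main}
Let $\dd\in(0,\infty]$ and $\sigma\ge0$, with $3\sigma\ne\dd^2$. There is $\bar\eps>0$ such that, if
\begin{equation}\label{data}
\|z_0\|_{Y^{20}}+\|\log^{100}(2+|x|)\,z_0\|_{L^2}\le\eps_0\le\bar\eps,
\end{equation}
then \eqref{system} has a unique solution with $z\in C([0,\infty);Y^{19})$ and $z(0)=z_0$. It satisfies
\begin{equation}\label{bounds}
\sup_{t\ge0}\|z(t)\|_{Y^{20}}^2+\int_0^\infty\big(\|h(t)\|_{C^2}^2+\|\nabla\psi(t)\|_{C^1}^2\big)\,dt\lesssim\eps_0^2 .
\end{equation}
Moreover, $e^{it\Lambda}z(t)$ converges in $Y^{19}$ to a limit $z_\infty$, and
\begin{equation}\label{scatter}
\|z(t)-e^{-it\Lambda}z_\infty\|_{L^2}\lesssim\eps_0\log^{-9}(2+t).
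\end{equation}
\end{theorem}

\begin{remark}
The pure flexural-gravity problem, $\sigma=0$, is covered at every depth. Any small multiple of a pair of Schwartz functions $(h_0,\psi_0)$ satisfies \eqref{data}, with no condition on $\int h_0$. By \eqref{bounds}, no nontrivial traveling wave satisfies \eqref{data}.
\end{remark}

\begin{remark}
If $3\sigma=\dd^2$, the cubic term in the expansion of $\Lambda$ at $r=0$ vanishes. Our proof of Lemma \ref{cover} then fails at low frequencies, and we make no claim in this case.
\end{remark}

\subsection{Main ideas of the proof of Theorem \ref{main}}

There are three ingredients.

The first is to differentiate the equation only by its symmetries $\p_t,\p_1,\p_2,\Omega$. Time derivatives are a familiar substitute for space derivatives in problems with surface tension, see for instance \cite{RT}. Here they express every energy increment through the Taylor coefficients of $\HH$, with no loss of derivatives. The coefficients of order at least four are controlled by an $L^2_tL^\infty_x$ estimate of Keel--Smith--Sogge type \cite{KSS}. An $L^2_tL^\infty_x$ bound was combined with weak localization in \cite{Zh}.

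The second is a bound for the cubic coefficient on time intervals of length $T$, in a version of Bourgain's spaces \cite{Bo}. It loses only $\log^2T$ if one factor has angular regularity. We measure an interaction by its distance from collinearity, as in the angular decompositions of \cite{W1}. If the frequencies have sizes $r_1\le r_2\le r_3$, this distance is $D=r_1+r_2-r_3$. Integration over rotations produces the weight $D^{-1/2}$, and $D$ can serve as a coordinate on the resonant set unless all three group velocities agree. A convexity property of $\Lambda$ excludes this at collinear resonances of nonzero frequencies.

The third is that the same expression gains a small power of $T$ if one factor is a well localized linear wave. This is an $L^2$ bound for an oscillatory integral operator on the resonant set. The use of such a bound in the energy estimate is due to \cite{DIPP}. For us any positive power is enough, so a qualitative nondegeneracy argument suffices. Indeed, at times $t\sim T$ we write the solution as a localized linear wave plus a remainder of size $\log^{-8}T$. Interactions involving the linear wave gain a power of $T$, and the square of the remainder absorbs all logarithmic losses.

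\subsection{Outline}

\begin{itemize}
\item In Section \ref{sec2} we expand the Hamiltonian, define the function spaces, and reduce Theorem \ref{main} to two propositions.
\item In Section \ref{sec3} we prove the trilinear estimates.
\item In Section \ref{sec4} we decompose the solution under the bootstrap assumption.
\item In Section \ref{sec5} we prove the two propositions.
\item Appendix \ref{app} contains the analysis of the dispersion relation and of the phases.
\end{itemize}

\section{Notation and Some Lemmas}\label{sec2}

\subsection{Notation}

All constants may depend on $\dd$ and $\sigma$. The letters $C$ and $\kappa$ denote large and small positive constants, which may change from line to line. We write $\|\cdot\|_p$ for the $L^p$ norm, $\la f,g\ra=\operatorname{Re}\int f\bar g\,dx$, $f^+=f$ and $f^-=\bar f$. We fix a smooth radial function $0\le\varphi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

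We denote by $Z^\beta$ a product of $|\beta|$ fields from $\{\p_1,\p_2,\Omega\}$, and by $\Gamma^\alpha=\p_t^jZ^\beta$ a product of length $|\alpha|=j+|\beta|$. The group velocity is $c=\Lambda'$. It satisfies
\begin{equation}\label{csize}
c(r)\sim\la r\ra^{3/2}\quad(\dd<\infty),\qquad c(r)\sim r^{-1/2}+r^{3/2}\quad(\dd=\infty).
\end{equation}

We use the following consequence of the o-minimality of the real exponential field \cite{Wi,vdD}.

\smallskip
\noindent\textbf{(O)} \emph{Consider a function of one real variable and finitely many parameters, defined by finitely many algebraic operations, exponentials and inequalities. Its domain is a union of boundedly many points and intervals on each of which it is $C^1$ and monotone. The bound does not depend on the parameters.}

\subsection{Reduction of the system}

Let $y_0=\min(1,\dd)/2$ and $S=\R^2\times[-y_0,0]$. Given $z$, define $h$ and $\psi$ by \eqref{defz}. Let $V$ be the gradient of the harmonic extension of $\psi$ to the flat domain $\{-\dd<y<0\}$, with the Neumann condition on the bottom. We set
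\[
|z|_W=\|h\|_{C^2(\R^2)}+\|V\|_{C^1(S)}.
\]
The explicit Fourier multipliers give
\begin{equation}\label{embed}
|z|_W\lesssim\|z\|_{H^4},\qquad\|h\|_{H^2}+\|V\|_{L^2}\lesssim\|z\|_{H^{5/4}}.
\end{equation}

\begin{lemma}\label{expansion}
If $\|z\|_{H^4}$ is small, then $\HH=\frac12\la\Lambda z,z\ra+\sum_{n\ge3}\HH_n(z,\dots,z)$. The $\HH_n$ are symmetric real $n$-linear forms, invariant under translations and rotations, and
\begin{equation}\label{Hn}
|\HH_n(z_1,\dots,z_n)|\le C^n\|z_1\|_{H^{5/4}}\|z_2\|_{H^{5/4}}\prod_{j\ge3}|z_j|_W .
\end{equation}
Moreover,
\begin{equation}\label{H3}
\HH_3(z,z,z)=\frac12\int h\big(|\nabla\psi|^2-(b\psi)^2\big)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The density of $\mathcal P$ is an even analytic function of $(h,\nabla h,\nabla^2h)$. It therefore has no cubic term, and its Taylor terms satisfy \eqref{Hn} by H\"older's inequality.

For the kinetic energy, take a smooth $\zeta(y)$ supported in $(-y_0,0]$ with $\zeta(0)=1$, and flatten the domain by $(x,y)\mapsto(x,y+\zeta(y)h(x))$. The Dirichlet integral becomes $\int(1+B)\nabla\phi\cdot\nabla\phi$, where
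\[
1+B=\begin{pmatrix}(1+\zeta'h)\mathrm{Id}&-\zeta\nabla h\\-\zeta\nabla h^{T}&\dfrac{1+\zeta^2|\nabla h|^2}{1+\zeta'h}\end{pmatrix}.
\]
The matrix $B$ is supported in $S$, is analytic in $(h,\nabla h)$, and vanishes for $h=0$. Let $\mathsf P$ be the orthogonal projection in $L^2$ of the flat domain onto gradients of functions vanishing at $y=0$. The potential satisfies $\nabla\phi=V-\mathsf PB\nabla\phi$. Hence
\begin{equation}\label{chain}
\int\psi\,G(h)\psi\,dx=\|V\|_2^2+\sum_{k\ge0}\big(B(-\mathsf PB)^kV,V\big)_{L^2}.
\end{equation}

For $L^2$ fields $F$ supported in $S$ we have $\|\mathsf PF\|_{C^{1/2}(S)}\lesssim\|F\|_{C^{1/2}}$. To see this, decompose $F$ by a unit partition of unity in $x$. Nearby pieces are handled by the $L^2$ bound and the Schauder estimate for $\Delta\phi=\operatorname{div}F$. For distant pieces, the kernel of $\mathsf P$ is the mixed second derivative of the Green function. Together with its derivatives, it is $O(|x-x'|^{-3})$ in the half space and exponentially small in the slab. This is summable over $\mathbb Z^2$.

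Now expand $B$ in \eqref{chain} and polarize. Each term is a chain $(B_1\mathsf PB_2\cdots\mathsf PB_kV,V')$, and we mark any two of its $n$ arguments. Since $\mathsf P$ is self-adjoint, the parts of the chain outside the marked arguments can be estimated from the two ends in $C^{1/2}(S)$. The part between them is bounded on $L^2$. We put the marked arguments in $L^2$ and obtain \eqref{Hn} from \eqref{embed}.

The invariance is inherited from $\HH$. Formula \eqref{H3} follows from the expansion $G(h)=b-\nabla\cdot h\nabla-bhb+\cdots$ of \cite{CS}.
\end{proof}

The system \eqref{system} now reads
\begin{equation}\label{eq}
i\p_tz=\Lambda z+\NN(z),\qquad\la\NN(z),\phi\ra=\sum_{n\ge3}n\,\HH_n(z,\dots,z,\phi).
\end{equation}
Let $\NN_n$ be the $(n-1)$-linear map dual to $n\HH_n$. By invariance, all fields $\Gamma$ act on it by the Leibniz rule. For $0\le s\le1$,
\begin{equation}\label{Nn}
\|\NN_n(z_1,\dots,z_{n-1})\|_{H^{s-5/4}}\le C^n\|z_1\|_{H^{s+5/4}}\prod_{j\ge2}\|z_j\|_{H^5}.
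\end{equation}
For $s=0$ this follows from \eqref{Hn}, for $s=1$ from the Leibniz rule, and in between by interpolation.

To construct solutions we replace $\NN(z)$ by $J\NN(Jz)$, where $J$ has symbol $\varphi(\nu\xi)$ and $0<\nu\le1$. This amounts to inserting $J$ in each argument of each $\HH_n$. By Picard iteration, the regularized equation has a solution in $C_tY^{20}$, which continues as long as its norm is small. The operator $J$ is uniformly bounded in all the norms below. \emph{All a priori estimates are proved for the regularized equation, uniformly in $\nu$, and we omit $J$ from the notation.} We write
\[
w_\alpha=\Gamma^\alpha z,\qquad N_\alpha=\Gamma^\alpha\NN(z),\qquad(\p_t+i\Lambda)w_\alpha=-iN_\alpha .
\]

\begin{lemma}\label{equiv}
If $\|z(t)\|_{Y^{20}}$ is small, then $E(t):=\sum_{|\alpha|\le20}\|w_\alpha(t)\|_{H^{5/4}}\sim\|z(t)\|_{Y^{20}}$.
\end{lemma}

\begin{proof}
Let $A_j=\|\p_t^jz\|_{Y^{20-j}}$. We claim that, if $A_0,\dots,A_j$ are small and $j\le19$, then
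\[
\|\p_t^j\NN(z)\|_{Y^{19-j}}\lesssim(A_0+\dots+A_j)^2 .
\]
Write $5(20-j-k)/2=l+s$ with $l$ an integer and $s\in\{0,1/2\}$, and distribute $\p_t^j\Omega^k\nabla^l$ over the arguments of $\NN_n$. Give $\p_t$ and $\Omega$ the weight $5/2$, and $\nabla$ the weight $1$. All factors but the heaviest have weight at most $25$, so they are controlled in $H^5$. The claim follows from \eqref{Nn}.

By \eqref{eq} and induction, $A_j\lesssim A_0$ for all $j\le20$. Hence $E\lesssim A_0$. Conversely, $A_{20}\le E$, and
\[
A_j\lesssim E+\|\Lambda\p_t^jz\|_{Y^{19-j}}\lesssim E+A_{j+1}+A_0^2\qquad(j\le19).
\]
Hence $A_0\lesssim E$.
\end{proof}

\subsection{Function spaces and linear estimates}

Throughout, $T=2^\ell$ with $\ell\ge1$ an integer. The letter $I$ denotes a compact subinterval of $I_T=[T-2,2T-2]$, with left endpoint $t_I$. Let
\[
\chi_I(t)=\min\{1,T\operatorname{dist}(t,\R\setminus I)\},\qquad\Pi_T=\mathbf 1_{|\nabla|\le T^2}.
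\]
For $g:\R\to L^2$, with Fourier transform $\tilde g$ in time, we set
\[
\|g\|_X^2=\int_\R\big(T^{-1}+|\tau|+T^{-7}\tau^2\big)\|\tilde g(\tau)\|_2^2\,d\tau .
\]
Then
\begin{equation}\label{Xfacts}
\int\|\tilde g(\tau)\|_2\,d\tau\lesssim\ell^{1/2}\|g\|_X,\qquad\|\chi_I\|_X\lesssim\ell^{1/2},\qquad\|\chi_Ig\|_X\lesssim\ell\|g\|_X .
\end{equation}
The first bound is the Cauchy--Schwarz inequality. The second follows from $|\tilde\chi_I|\lesssim\min(T,|\tau|^{-1},T\tau^{-2})$. The third follows from the first two, because the square root of the weight is subadditive up to a constant. Our main norms are
\[
\|v\|_I=\|\chi_I\Pi_Te^{it\Lambda}v\|_X+\sup_{t\in I}\big(\|v(t)\|_2+T^{-1/4}\|v(t)\|_{H^{5/4}}\big),\qquad\|v\|_{I,*}=\sum_{|\beta|\le6}\|Z^\beta v\|_I .
\]
For a linear wave,
\begin{equation}\label{free}
\|e^{-it\Lambda}g\|_I\lesssim\ell^{1/2}\|g\|_2+T^{-1/4}\|g\|_{H^{5/4}}.
\end{equation}

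\begin{lemma}\label{linear}
Assume that $(\p_t+i\Lambda)v=F$ and $\|v\|_{H^{5/4}}+\|F\|_{H^{-5/4}}\le\rho$ on $I$. Then there is a function $\phi$ such that
\begin{gather*}
\|v\|_I^2\lesssim\ell\sup_I\|v\|_2^2+T^{-1/2}\rho^2+\Big|\int_I\la F,\phi\ra\,dt\Big|,\\
\|\phi\|_I\lesssim\ell^2\|v\|_I+\ell T^{-1/4}\rho,\qquad\sup_I\|\phi\|_{H^{5/4}}\lesssim\ell\rho .
\end{gather*}
\end{lemma}

\begin{proof}
Let $g=\chi_I\Pi_Te^{it\Lambda}v$, so that $g'=\chi_I'\Pi_Te^{it\Lambda}v+\chi_I\Pi_Te^{it\Lambda}F$. The first and third terms of the weight contribute $O(\sup_I\|v\|_2^2+T^{-1}\rho^2)$ to $\|g\|_X^2$. The second contributes a constant multiple of $\int\la g',\mathsf Hg\ra\,dt$, where $\mathsf H$ is the Hilbert transform in time. By \eqref{Xfacts}, the part containing $\chi_I'$ is $O(\ell^{1/2}\|g\|_X\sup_I\|v\|_2)$. The other part is $\int_I\la F,\phi\ra\,dt$, with $\phi=\chi_Ie^{-it\Lambda}\mathsf Hg$. This proves the first estimate.

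As a function with values in $H^{5/4}$, $g$ is bounded by $\rho$, has Lipschitz constant $O(T^5\rho)$, and is supported in an interval of length $T$. Hence $\|\mathsf Hg(t)\|_{H^{5/4}}\lesssim\ell\rho$. The bound on $\|\phi\|_I$ now follows from \eqref{Xfacts}.
\end{proof}

\begin{definition}
Let $L\ge2$. A function $g$ is \emph{$L$-regular} if $\hat g$ is supported in $\{1/L\le|\xi|\le L\}$, $g$ contains only angular modes $e^{in\theta}$ with $|n|\le L$, and $\|\la x\ra^3g\|_2\le L$.
\end{definition}

In particular, an $L$-regular function satisfies $\|g\|_1+\|\hat g\|_{C^1}\lesssim L$.

\begin{lemma}\label{decay}
We have
\begin{equation}\label{KSS}
\big\||v|_W\big\|_{L^2(I)}\lesssim\ell\,\|v\|_{I,*}.
\end{equation}
If $g$ is $L$-regular, then
\begin{equation}\label{disp}
|e^{-it\Lambda}g|_W\lesssim L^C\la t\ra^{-1/2-\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{KSS} we follow the argument of \cite{KSS}. Split $\hat g$ into the four sectors $\pm\xi_j\ge|\xi|/\sqrt2$. On each of them $\pm\p_{\xi_j}\Lambda\gtrsim1$, by \eqref{csize}. Plancherel's theorem at fixed $x_j$ then gives
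\[
\int_\R\int_{|x|\le R}|e^{-it\Lambda}g|^2\,dx\,dt\lesssim R\|g\|_2^2 .
\]
Sobolev's inequality in polar coordinates gives, for $R\ge1$ and with a slightly larger annulus on the right,
\[
\|f\|_{L^\infty(\la x\ra\sim R)}\lesssim R^{-1/2}\sum_{|\beta|\le2}\|Z^\beta f\|_{L^2(\la x\ra\sim R)}.
\]
We sum over dyadic $R\le T$, and use conservation of the $L^2$ norm for $|x|\ge T$. This yields
\[
\|e^{-it\Lambda}g\|_{L^2(I;L^\infty)}\lesssim\ell^{1/2}\sum_{|\beta|\le2}\|Z^\beta g\|_2 .
\]
The supremum over $y$ in $|\cdot|_W$ is controlled by the $H^1_y$ norm. The multipliers which then occur are monomials times radial functions, of size $O(\la\xi\ra^4)$ together with their angular derivatives. So the last bound holds for $|e^{-it\Lambda}g|_W$, with $|\beta|\le6$. By \eqref{Xfacts}, $\chi_I\Pi_Tv$ is a superposition of modulated linear waves, which proves \eqref{KSS} for this part of $v$. For $v-\chi_I\Pi_Tv$ we use \eqref{embed}, the frequency restriction $|\xi|>T^2$, and the fact that $\chi_I\ne1$ only on a subset of $I$ of measure at most $2/T$.

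For \eqref{disp} it suffices to bound, for $t\ge1$, the kernel of $e^{-it\Lambda}$ smoothly localized to $1/L\lesssim|\xi|\lesssim L$. If $|x|\le\frac12t\inf c$, a radial integration by parts gives $L^C/t$. Otherwise the asymptotics of the Bessel function $J_0$ give a factor $t^{-1/2}$ times radial integrals with phases $\pm r|x|-t\Lambda(r)$, up to $O(L^Ct^{-3/2})$. By Lemma \ref{sublevel}(i), the set where $|c(r)-|x|/t|\le t^{-1/2}$ has measure $O(L^Ct^{-\kappa})$. On its complement, (O) and van der Corput's first derivative test give $O(L^Ct^{-1/2})$.
\end{proof}

\subsection{Bootstrap assumption and proof of the main theorem}

Let
\[
v_{\alpha,I}(t)=w_\alpha(t)-e^{-i(t-t_I)\Lambda}w_\alpha(t_I),\qquad t\in I .
\]
The bootstrap assumption on $[0,T_*]$ is
\begin{equation}\label{boot}
\sup_{0\le t\le T_*}\|z(t)\|_{Y^{20}}+\sup_{T}\ \sup_{I\subset I_T\cap[0,T_*]}\ \ell^{10}\sum_{|\alpha|\le18}\|v_{\alpha,I}\|_I\le\eps_1,
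\end{equation}
where $\eps_0\le\eps_1\ll1$.

\begin{proposition}\label{P1}
Under the assumptions \eqref{data} and \eqref{boot},
\[
\sup_{0\le t\le T_*}\|z(t)\|_{Y^{20}}\lesssim\eps_0+\eps_1^{3/2},\qquad\int_0^{T_*}|z(t)|_W^2\,dt\lesssim\eps_1^2 .
\]
\end{proposition}

\begin{proposition}\label{P2}
Under the same assumptions, for $|\alpha|\le18$ and $I\subset I_T\cap[0,T_*]$,
\[
\|v_{\alpha,I}\|_I\lesssim(\eps_0+\eps_1^{3/2})\,\ell^{-10}.
\]
\end{proposition}

The proofs are given in Section \ref{sec5}.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\eps_1=C_*\eps_0$ with $C_*$ large. The left side of \eqref{boot} is continuous in $T_*$, since $w_\alpha\in C_tH^{5/4}$, $\Pi_Te^{it\Lambda}w_\alpha\in C^1_tL^2$, and $\chi_I\in H^1(\R)$ depends continuously on $I$. By the two propositions, the regularized solutions are global and satisfy \eqref{boot} for every $T_*$, uniformly in $\nu$.

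By \eqref{Nn}, they solve \eqref{eq} up to an error which is $O(\nu)$ in $H^{5/4}$. Let $z$ and $z'$ be two such approximate or exact solutions, small in $Y^{19}$, and let $w=z-z'$. Then
\[
i\p_tw=(\Lambda+\mathsf A)w+F,\qquad\mathsf A=\int_0^1\NN'(z'+sw)\,ds,
\]
where $F$ is the difference of the errors. By \eqref{Hn}, $\mathsf A$ and $\p_t\mathsf A$ are small symmetric forms on $H^{5/4}$. Therefore $\la(1+\Lambda+\mathsf A)w,w\ra\sim\|w\|_{H^{5/4}}^2$, and the time derivative of this quantity is
\[
\la(\p_t\mathsf A)w,w\ra+2\la\mathsf Aw,iw\ra+2\la(1+\Lambda+\mathsf A)w,-iF\ra=O\big(\|w\|_{H^{5/4}}^2+\|F\|_{H^{5/4}}^2\big).
\]
By Gronwall's inequality, the regularized solutions converge in $H^{5/4}$ as $\nu\to0$, locally uniformly in time. By interpolation they converge in $Y^{19}$, and the limit solves \eqref{eq}. The same inequality, with a continuity argument, gives uniqueness.

The bound \eqref{bounds} follows from Proposition \ref{P1}. By \eqref{boot}, the profile $e^{it\Lambda}z$ varies by $O(\eps_0\ell^{-10})$ in $L^2$ on $I_T$. Summation gives \eqref{scatter}, and interpolation gives the convergence in $Y^{19}$.
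\end{proof}

\section{The Trilinear Estimates}\label{sec3}

This section is devoted to the following result.

\begin{proposition}\label{tri}
We have
\begin{equation}\label{T0}
\Big|\int_I\HH_3(v_1,v_2,v_3)\,dt\Big|\lesssim\ell^2\|v_1\|_{I,*}\|v_2\|_I\|v_3\|_I .
\end{equation}
If $g$ is $L$-regular, then
\begin{equation}\label{T1}
\Big|\int_I\HH_3(e^{-it\Lambda}g,v_2,v_3)\,dt\Big|\lesssim L^CT^{-\kappa}\|v_2\|_I\|v_3\|_I .
\end{equation}
\end{proposition}

\subsection{The symbol}

If $\xi_1+\xi_2+\xi_3=0$, the numbers $r_j=|\xi_j|$ are the sides of a triangle. Let $\triangle$ be its area and $\vartheta_j$ the angle opposite to $r_j$. For signs $\iota_j=\pm1$, we set
\begin{gather*}
\omega_j=\Lambda(r_j),\qquad c_j=c(r_j),\qquad\Phi=\iota_1\omega_1+\iota_2\omega_2+\iota_3\omega_3,\\
\mu=\min_jr_j,\qquad\lambda=\max_jr_j,\qquad D=r_1+r_2+r_3-2\lambda\in[0,\mu].
\end{gather*}
Heron's formula gives
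\begin{equation}\label{heron}
\triangle^2\sim r_1r_2r_3D .
\end{equation}
By \eqref{H3}, $\HH_3(v_1,v_2,v_3)$ is a finite linear combination of the integrals
\[
\int_{\xi_1+\xi_2+\xi_3=0}m\prod_{j=1}^3\widehat{v_j^{\iota_j}}(\xi_j),\qquad m=(\omega_1\omega_2\omega_3)^{1/2}q,\qquad q=\frac{r_i^2-r_j^2-r_k^2+2b(r_j)b(r_k)}{\big(a(r_i)b(r_j)b(r_k)\big)^{1/2}},
\]
where $\{i,j,k\}=\{1,2,3\}$ in the formula for $q$. Define
\[
M=\min(\mu,1)^{\varsigma}\lambda\la\lambda\ra^{1/2},\qquad Q=\frac{M}{(c_1c_2c_3D)^{1/2}},
\]
where $\varsigma=1/2$ if $\dd<\infty$ and $\varsigma=3/4$ if $\dd=\infty$.

\begin{lemma}\label{symbol}
We have $|m|\lesssim\la\mu\ra^{5/4}M$. If $\mu\ge\delta$ and $r_1\le1/\delta$, then $|\p_{r_1}m|\lesssim\delta^{-C}\la\lambda\ra^{3/2}$.
\end{lemma}

\begin{proof}
The numerator of $q$ is at most $4r_jr_k$ in absolute value. If $\dd=\infty$, it equals $r_i^2-(r_j-r_k)^2\in[0,r_i^2]$. If $\dd<\infty$, $r_i=\mu$ and $\lambda\ge1$, the same identity holds up to $O(e^{-\kappa\lambda})$. We use the identity when $r_i=\mu$ and it applies, and the first bound otherwise. This gives
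\[
|q|\lesssim\la\lambda\ra^{-1}\quad(\dd<\infty),\qquad|q|\lesssim\min(\mu,1)^{1/2}\lambda^{1/2}\la\lambda\ra^{-3/2}\quad(\dd=\infty).
\]
In these two cases $\Lambda(r)\sim r\la r\ra^{3/2}$ and $\Lambda(r)\sim r^{1/2}\la r\ra^2$, respectively. The first claim follows.

A derivative in $r_1$ which falls on $\omega_1^{1/2}$ or on the denominator costs $\delta^{-C}$. If $i=1$, the derivative of the numerator is $2r_1$ and the denominator is $\gtrsim\delta^C\la\lambda\ra$. If $i\ne1$, they are $O(\la\lambda\ra)$ and $\gtrsim\delta^C\la\lambda\ra^{5/2}$. This proves the second claim.
\end{proof}

\subsection{Reduction to radial variables}

We first discard three contributions, each of size $O(T^{-1/2}\|v_1\|_{I,*}\|v_2\|_I\|v_3\|_I)$.

Since $|m|\lesssim\la\lambda\ra^{-1}\prod\la r_j\ra^{5/4}$, the frequencies $\lambda>T^2$ contribute at each time at most
\[
CT^{-2}\|v_1\|_{H^3}\|v_2\|_{H^{5/4}}\|v_3\|_{H^{5/4}}.
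\]
Next, by \eqref{Hn} we may insert factors $\chi_I$, since this changes the integrand on a set of times of measure at most $2/T$.

Finally, we parametrize the frequencies by $r_1,r_2,r_3$, the direction $\theta$ of $\xi_3$, and the orientation of the triangle. Then
\[
d\xi_1\,d\xi_2=\frac{r_1r_2r_3}{2\triangle}\,dr_1\,dr_2\,dr_3\,d\theta .
\]
By \eqref{heron}, the radial kernel acting on $L^2(dr)$ normalized functions is $O(|m|D^{-1/2})$. For fixed $r_1$, Schur's test bounds the kernel $D^{-1/2}\mathbf 1_{D\le T^{-20}}$ in $(r_2,r_3)$ by $CT^{-10}$. Since $M\lesssim T^3$, we may discard the region $D\le T^{-20}$, after placing $\hat v_1$ in $L^\infty_\theta$. We are left with
\[
\mathcal U=\{D\ge T^{-20},\ \lambda\le T^2\}.
\]

Let $g_j=\chi_I\Pi_Te^{it\Lambda}v_j$. We write the spatial Fourier transform of $(e^{-it\Lambda}g_j)^{\iota_j}$ as
\[
\sum_{n\in\mathbb Z}e^{in\theta}\Big(\frac{c(r)}r\Big)^{1/2}\int e^{it(\tau-\iota_j\Lambda(r))}G_{j,n}(\tau,\Lambda(r))\,d\tau .
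\]
Then $\sum_n\|G_{j,n}\|_X^2\sim\|g_j\|_X^2$, where $\|G\|_X$ is the $L^2(d\tau\,d\omega)$ norm with the weight of $X$. We integrate in $t$ and $\theta$. Up to constants of fixed modulus, the result is the sum, over $n_1+n_2+n_3=0$ and the two orientations, of
\begin{equation}\label{J}
\mathcal J=\int_{\mathcal U}\int_{\tau_1+\tau_2+\tau_3=\Phi}\frac{m\,(r_1r_2r_3)^{1/2}}{\triangle\,(c_1c_2c_3)^{1/2}}\,e^{\pm i(n_2\vartheta_1-n_1\vartheta_2)}\prod_{j=1}^3G_j(\tau_j,\omega_j)\,d\tau\,d\omega,
\end{equation}
where $G_j=G_{j,n_j}$. The fraction is $O(\la r_1\ra^{5/4}Q)$.

\subsection{Proof of \eqref{T0}}

We show that
\begin{equation}\label{positive}
\int_{\mathcal U}\int_{\tau_1+\tau_2+\tau_3=\Phi}Q\prod_j|G_j|\,d\tau\,d\omega\lesssim\ell^2\prod_j\|G_j\|_X .
\end{equation}
This suffices. Indeed, the sum over the modes is handled by the Cauchy--Schwarz inequality in $n_2$ and then in $n_1$, and $\|v_1\|_{I,*}$ absorbs the factor $\la n_1\ra\la r_1\ra^{5/4}$.

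We call a line in $\omega$-space on which $\Phi$ and $\omega_k$ are constant a \emph{$k$-line}. By Lemma \ref{cover}, $\mathcal U=E_*\cup E_1\cup E_2\cup E_3$, where $r_1,r_2,r_3\sim1$ and $|\Phi|\gtrsim1$ on $E_*$, and
\begin{equation}\label{line}
\int_{k\text{-line}}\mathbf 1_{E_k}Q^2\lesssim\ell\qquad(k=1,2,3).
\end{equation}

To treat $E_k$, fix $\tau_1,\tau_2,\tau_3$. Any two of the $\omega_j$ are coordinates on the plane $\Phi=\tau_1+\tau_2+\tau_3$, and all three choices give the same measure. On this plane, with $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{CS1}
\int_{E_k}Q|G_1G_2G_3|\le\Big(\int_{E_k}Q^2|G_k|^2\Big)^{1/2}\Big(\int_{E_k}|G_iG_j|^2\Big)^{1/2}\lesssim\ell^{1/2}\prod_{l=1}^3\|G_l(\tau_l,\cdot)\|_2 .
\end{equation}
We integrate in the $\tau_l$ and use \eqref{Xfacts}.

On $E_*$ we have $|\tau_k|\gtrsim1$ for some $k$. Restrict $G_k$ to such $\tau_k$, so that $\|G_k\|_{L^2_{\tau,\omega}}\lesssim\|G_k\|_X$. For fixed $\tau_i,\tau_j$, the integral over $E_*$ is at most
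\begin{equation}\label{CS2}
\Big(\int_{E_*}Q^2|G_iG_j|^2\,d\omega\Big)^{1/2}\Big(\int_{E_*}|G_k(\Phi-\tau_i-\tau_j,\omega_k)|^2\,d\omega\Big)^{1/2}.
\end{equation}
In the first factor we integrate in $\omega_k$ and use $\int dr_k/D\lesssim\ell$. In the second we use $(\omega_i,\Phi,\omega_k)$ as coordinates, noting that $\omega_i$ is bounded. Thus \eqref{CS2} is
\[
\lesssim\ell^{1/2}\|G_i(\tau_i,\cdot)\|_2\|G_j(\tau_j,\cdot)\|_2\|G_k\|_X .
\]
Integration in $\tau_i$ and $\tau_j$ completes the proof of \eqref{positive}. \qed

\subsection{Proof of \eqref{T1}}

We use two parameters $\delta_2=T^{-\kappa_2}$ and $\delta_1=\delta_2^{\kappa_1}$, where $\kappa_1,\kappa_2$ are small constants. We may assume that $L$ is at most a small power of $1/\delta_1$, since otherwise \eqref{T1} follows from \eqref{T0} by increasing $C$. In particular, $T$ is large.

Take $\chi_0\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$. In the reduction above we may use $g_1=\chi_0(t/T)g$. Then $|n_1|\le L$ and
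\[
G_1(\tau,\omega)=T\Theta'(T\tau)\,G(\omega),\qquad\|G\|_{C^1}\lesssim L^C .
\]
Here $G$ is supported where $1/L\le r_1\le L$. The function $\Theta$ is Schwartz, because $\chi_0$ vanishes near $0$. It suffices to show that $|\mathcal J|\lesssim L^CT^{-\kappa}$ when $\|G_2\|_X=\|G_3\|_X=1$.

Let $\Xi=\min\{1,(D/\delta_2-1)_+\}$. The part of $\mathcal J$ with the factor $1-\Xi$ is estimated in absolute value in Cases 1 and 2. The part with the factor $\Xi$ is treated in Cases 3 and 4.

\smallskip
\textbf{Case 1: $\mu\le\delta_1$.} By symmetry, assume $r_2=\mu$. Then $M^2\lesssim L^C\delta_1$. If $\dd<\infty$, the set of $r_1$ with $|c_1-c(0)|\le\delta_1^{1/2}$ has measure $O(L^C\delta_1^\kappa)$, by Lemma \ref{sublevel}(i). By \eqref{positive}, it contributes $O(\ell^2L^C\delta_1^\kappa)$. Outside this set, and always if $\dd=\infty$, we have $|c_1-c_2|\gtrsim\delta_1^{1/2}$. By \eqref{dD}, the integral of $Q^2$ over this part of a $3$-line is $O(\ell L^C\delta_1^{1/2})$. We conclude as in \eqref{CS1}. The total contribution of this case is $O(\ell^2L^C\delta_1^\kappa)$.

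\smallskip
\textbf{Case 2: $\mu\ge\delta_1$ and $D\le2\delta_2$.} By Lemma \ref{sublevel}(ii), this region meets every $2$-line and every $3$-line in a set of measure $O(\delta_1^{-C}\delta_2^\kappa)$. By the last statement of Lemma \ref{cover}, we may assume $E_1=\emptyset$, at the cost of a factor $L^C$.

For $k\in\{2,3\}$ take $i=1$. Since $G$ is bounded, the second factor in \eqref{CS1} gains $\delta_1^{-C}\delta_2^\kappa$ when we integrate first in $\omega_1$. So does the second factor in \eqref{CS2}. If $k=1$ in \eqref{CS2}, we use instead that $\|\mathbf 1_{|\tau|\gtrsim1}G_1\|_2\lesssim L^C/T$. The total contribution is $O(\ell^2\delta_1^{-C}\delta_2^\kappa)$.

\smallskip
On the support of $\Xi$ we have $\mu\ge D\ge\delta_2$. We fix $\tau_2,\tau_3$. By \eqref{Xfacts}, it is enough to show that, uniformly in $\tau\in\R$ and $n\in\mathbb Z$,
\begin{equation}\label{osc}
\Big|\int T\Theta'\big(T(\Phi-\tau)\big)\,\mathcal A\,e^{in\vartheta_1}F_2(\omega_2)F_3(\omega_3)\,d\omega\Big|\lesssim\delta_2^{-C}T^{-\kappa}\|F_2\|_2\|F_3\|_2,
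\end{equation}
where
\[
\mathcal A=\Xi\,\frac{m\,(r_1r_2r_3)^{1/2}}{\triangle\,(c_1c_2c_3)^{1/2}}\,e^{\mp in_1\vartheta_2}\,G(\omega_1).
\]
The law of cosines and Heron's formula give $\p_{r_1}\vartheta_1=r_1/(2\triangle)$, $|\p_{r_1}\vartheta_2|\le r_2/(2\triangle)$ and $|\p_{r_1}\log\triangle|\lesssim1/D$. Also $(c_2c_3)^{1/2}\gtrsim L^{-C}\la\lambda\ra^{3/2}$. By Lemma \ref{symbol} and \eqref{heron},
\begin{equation}\label{amp}
|\mathcal A|+|\p_{\omega_1}\mathcal A|+\la r_3\ra|\p_{\omega_1}\vartheta_1|\lesssim\delta_2^{-C}.
\end{equation}
We split $F_3$ according to the size of $\la r_3\ra$.

\smallskip
\textbf{Case 3: $|n|\le T^{1/2}\la r_3\ra$.} We integrate by parts once in $\omega_1$. By \eqref{amp}, the kernel in $(\omega_2,\omega_3)$ is bounded by
\[
C\delta_2^{-C}T^{1/2}\int_0^{\Lambda(L)}\big|\Theta\big(T(\Phi-\tau)\big)\big|\,d\omega_1 .
\]
Schur's test gives \eqref{osc} with the factor $\delta_2^{-C}T^{-1/2}$.

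\smallskip
\textbf{Case 4: $|n|>T^{1/2}\la r_3\ra$.} Since $\Theta'$ is integrable, it suffices to work on a single plane $\Phi=\text{const}$. We use the coordinates $(x,y)=(\omega_2,\omega_3)$. We must bound the operator with kernel
\[
\mathsf k(x,y)=\mathcal A\,e^{in\vartheta_1}\,\mathbf 1_{|n|>T^{1/2}\la r_3\ra}.
\]
For fixed $x$ or $y$, the other variable lies in an interval of length $\Lambda(L)$. Differentiating the law of cosines at fixed $r_2$ gives $r_3\sin\vartheta_2\,d\vartheta_1=dr_1-\cos\vartheta_2\,dr_3$. Therefore
\begin{equation}\label{defp}
\p_y\vartheta_1=\frac{p}{r_3},\qquad p=-\frac1{\sin\vartheta_2}\Big(\frac{\iota_1\iota_3}{c_1}+\frac{\cos\vartheta_2}{c_3}\Big).
\end{equation}

The kernel of $\mathsf k\mathsf k^*$ is $\int\mathsf k(x,y)\overline{\mathsf k(x',y)}\,dy$. The derivative of its phase is $n(p(x,y)-p(x',y))/r_3$. On the set where $|p(x,y)-p(x',y)|\ge T^{-1/4}$, this derivative is at least $T^{1/4}$ in size. By (O), the relevant values of $y$ form boundedly many intervals on which it is monotone. The amplitude has total variation $O(\delta_2^{-C})$ in $y$. This follows from the Lipschitz bound on $G$, and from (O) applied to $\cos\vartheta_2$ and to the remaining factor of $\mathcal A$. The first derivative test bounds this part of the kernel by $C\delta_2^{-C}T^{-1/4}$.

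For the other part we integrate first in $x'$. For fixed $x$ and $y$, Lemma \ref{sublevel}(ii) shows that the set of $x'$ with $|p(x,y)-p(x',y)|\le T^{-1/4}$ has measure $O(\delta_2^{-C}T^{-\kappa})$. Schur's test now gives $\|\mathsf k\mathsf k^*\|\lesssim\delta_2^{-C}T^{-\kappa}$, which proves \eqref{osc}.

\smallskip
Altogether,
\[
|\mathcal J|\lesssim\ell^2\big(L^C\delta_1^\kappa+\delta_1^{-C}\delta_2^\kappa+\delta_2^{-C}T^{-\kappa}\big),
\]
with $C$ and $\kappa$ independent of $\kappa_1,\kappa_2$. Taking $\kappa_1,\kappa_2$ small proves \eqref{T1}. \qed

\section{The Profile under the Bootstrap Assumption}\label{sec4}

From now on we assume \eqref{data} and \eqref{boot}, and $I\subset I_T\cap[0,T_*]$.

\begin{lemma}\label{decomp}
Fix $\eta>0$. For $|\alpha|\le18$ we can write $w_\alpha=w_\alpha^\flat+w_\alpha^\sharp$ on $I$, where $w_\alpha^\flat=\eps_1e^{-it\Lambda}g_\alpha$, the function $g_\alpha$ is $L$-regular with $L\lesssim T^\eta$, and
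\[
\|w_\alpha^\sharp\|_I\lesssim\eps_1\ell^{-8}\quad(|\alpha|\le18),\qquad\|w_\alpha^\sharp\|_{I,*}\lesssim\eps_1\ell^{-8}\quad(|\alpha|\le12).
\]
The constants depend on $\eta$.
\end{lemma}

\begin{proof}
If $T$ is bounded we take $g_\alpha=0$. Otherwise let $K=T^{\eta'}$, $R=K^{C_1}$ and $t_0=K^{1/2}<t_I$, where $C_1$ is large and then $\eta'$ is small.

Let $P$ be the product of the projection onto angular modes $|n|\le K$ and a smooth radial frequency cutoff, equal to $1$ for $1/K\le|\xi|\le K$ and supported in $1/(2K)\le|\xi|\le2K$. Let $\tilde P$ be a slightly wider radial cutoff. We define
\[
\mathsf S=\tilde P\,\varphi(x/R)\,P,\qquad f_\alpha(t)=e^{it\Lambda}w_\alpha(t),\qquad g_\alpha=\eps_1^{-1}\mathsf Sf_\alpha(t_0).
\]
Then $g_\alpha$ is $L$-regular with $L\lesssim(KR)^C\le T^\eta$. The main step is to prove that
\begin{equation}\label{approx}
\|(1-\mathsf S)f_\alpha(t_0)\|_2\lesssim\eps_1\ell^{-10},\qquad|\alpha|\le18 .
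\end{equation}

We have $1-\mathsf S=(1-P)+\tilde P(1-\varphi(x/R))P$. The frequencies $|\xi|\ge K$ and the modes $|n|>K$ contribute $O(\eps_1/K)$, by Lemma \ref{equiv}. So it suffices to estimate $\la f_\alpha(t_0),\phi\ra$ in two situations:
\begin{enumerate}
\item[(a)] $\|\phi\|_2\le1$ and $\hat\phi$ is supported in $|\xi|\le1/K$;
\item[(b)] $\phi=P\phi_1$, where $\|\phi_1\|_2\le1$ and $\phi_1$ is supported in $|x|\ge R$.
\end{enumerate}
In both of them,
\begin{equation}\label{test}
\|\Lambda^je^{-it\Lambda}\phi\|_\infty+|\Lambda^je^{-it\Lambda}\phi|_W\lesssim K^{-1}\qquad(0\le t\le t_0,\ 0\le j\le18).
\end{equation}
In (a) this is Bernstein's inequality. In (b), the angular projection of $\phi_1$ has $L^2$ norm $O((K/R)^{1/2})$ on each unit square, by Bernstein's inequality on circles. The remaining multipliers have kernels $O(K^C\la x\ra^{-3})$, with $C$ independent of $C_1$. Hence the left side of \eqref{test} is $O(K^CR^{-1/2})$, which is acceptable for large $C_1$. The same bounds hold for $i\phi$.

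If $\Gamma^\alpha=\p_t^jZ^\beta$, the equation gives
\[
f_\alpha(t_0)=(-i\Lambda)^jZ^\beta z_0-i\sum_{k<j}(-i\Lambda)^{j-1-k}\,\p_t^kZ^\beta\NN(z)\big|_{t=0}-i\int_0^{t_0}e^{it\Lambda}N_\alpha\,dt .
\]
By \eqref{Hn}, with the two most differentiated factors in $H^{5/4}$, we have $|\la N_\gamma,\phi'\ra|\lesssim\eps_1^2|\phi'|_W$ for $|\gamma|\le18$. By \eqref{test}, the nonlinear terms contribute $O(\eps_1^2K^{-1/2})$.

For the linear term, write $z_0=z_0'+z_0''$ with $z_0'=\varphi(x/K^{1/2})z_0$. Since $\|Z^\beta z_0'\|_1\lesssim K^{1/2}\eps_0$, this part contributes $O(\eps_0K^{-1/2})$. By \eqref{data}, $\|z_0''\|_2\lesssim\eps_0\ell^{-100}$ and $\|z_0''\|_{Y^{20}}\lesssim\eps_0$. Interpolating between powers of $\la\nabla\ra^{5/2}+|\Omega|$, we get
\[
\|\Lambda^jZ^\beta z_0''\|_2\lesssim\|z_0''\|_2^{1/10}\|z_0''\|_{Y^{20}}^{9/10}\lesssim\eps_0\ell^{-10}.
\]
This proves \eqref{approx}.

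Next, $\sum_{|\beta|\le6}\|Z^\beta f\|_2\sim\|(1-\Delta-\Omega^2)^3f\|_2$, and the commutator of $(1-\Delta-\Omega^2)^3$ with $\mathsf S$ has norm $O(K^C/R)$ on $L^2$. So for $|\alpha|\le12$, the bound \eqref{approx} remains true after applying $Z^\beta$ with $|\beta|\le6$.

Finally,
\[
w_\alpha^\sharp=v_{\alpha,I}+e^{-it\Lambda}\big[f_\alpha(t_I)-f_\alpha(t_0)\big]+e^{-it\Lambda}(1-\mathsf S)f_\alpha(t_0).
\]
The intervals $I_{2^{\ell'}}$ which meet $[t_0,t_I]$ all have $\ell'\sim\ell$. Hence \eqref{boot} gives $\|f_\alpha(t_I)-f_\alpha(t_0)\|_2\lesssim\eps_1\ell^{-9}$ for $|\alpha|\le18$. The lemma follows from \eqref{boot} and \eqref{free}, in which the $H^{5/4}$ terms are $O(\eps_1K^CT^{-1/4})$.
\end{proof}

We now fix $\eta$ so small that $L^CT^{-\kappa}\lesssim T^{-\kappa/2}$ in \eqref{disp} and \eqref{T1}. Let
\[
\mathcal B(t)=\sum_{|\alpha|\le12}|w_\alpha(t)|_W .
\]
By \eqref{embed}, $\mathcal B\lesssim\eps_1$. Applying Lemma \ref{decay} and Proposition \ref{tri} to the two parts of the decomposition, we obtain
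\begin{gather}
\|\mathcal B\|_{L^2(I)}\lesssim\eps_1\ell^{-7},\label{Bbound}\\
\Big|\int_I\HH_3(w_\beta,v_2,v_3)\,dt\Big|\lesssim\eps_1\ell^{-6}\|v_2\|_I\|v_3\|_I\qquad(|\beta|\le12).\label{good}
\end{gather}

\section{The Improved Estimates}\label{sec5}

\subsection{Proof of Proposition \ref{P1}}

The second estimate follows by summing \eqref{Bbound} over $\ell$.

For the first, we denote by $\mathcal T(\phi)$ any sum of terms
\[
\HH_n(w_{\beta_1},\dots,w_{\beta_{n-1}},\phi),\qquad n\ge3,\quad|\beta_j|\le20,\quad\sum_j|\beta_j|\le21,
\]
in which the number of terms of degree $n$ and their coefficients grow at most polynomially in $n$. In each term, all $\beta_j$ but one have length at most $10$. Let $\mathsf Y=\max_{|\alpha|\le20}\|w_\alpha\|_I$, which is finite. We use \eqref{good} for $n=3$, and \eqref{Hn} with \eqref{Bbound} for $n\ge4$. This gives
\begin{equation}\label{Tbound}
\Big|\int_I\mathcal T(\phi)\,dt\Big|\lesssim\eps_1\ell^{-6}\,\mathsf Y\,\|\phi\|_I+\eps_1^3\ell^{-14}\sup_I\|\phi\|_{H^{5/4}}.
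\end{equation}

For $|\alpha|\le20$, the quantity $\la N_\alpha,\phi\ra$ has the form $\mathcal T(\phi)$. Lemma \ref{linear}, with $\rho\sim\eps_1$, yields
\[
\mathsf Y^2\lesssim\ell\eps_1^2+\eps_1\ell^{-4}\,\mathsf Y(\mathsf Y+\eps_1).
\]
Hence
\begin{equation}\label{Ybound}
\mathsf Y\lesssim\ell\eps_1 .
\end{equation}

Fix $|\alpha|\le20$ and let $w=w_\alpha$. Write $N_\alpha=\NN'(z)w+\mathcal R$, where each factor in $\mathcal R$ carries at most $19$ vector fields. Define
\[
\mathcal E_\alpha=\frac12\big\la(1+\Lambda+\NN'(z))w,w\big\ra+\la\mathcal R,w\ra .
\]
By \eqref{Hn}, $\mathcal E_\alpha=\frac12\la(1+\Lambda)w,w\ra+O(\eps_1^3)$. The equation $i\p_tw=\Lambda w+N_\alpha$ gives
\[
\frac d{dt}\frac12\|w\|_2^2=\la N_\alpha,iw\ra,\qquad\frac d{dt}\frac12\la\Lambda w,w\ra=-\la N_\alpha,\p_tw\ra .
\]
The pairings make sense because the regularized nonlinearity has compact frequency support. Since $\NN'(z)$ is symmetric, all terms containing $\p_tw$ cancel, and
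\[
\frac d{dt}\mathcal E_\alpha=\la N_\alpha,iw\ra+\frac12\big\la(\p_t\NN'(z))w,w\big\ra+\la\p_t\mathcal R,w\ra .
\]
The right side has the form $\mathcal T(iw)+\mathcal T(w)$. By \eqref{Tbound} and \eqref{Ybound}, the increment of $\mathcal E_\alpha$ over $I$ is $O(\eps_1^3\ell^{-4})$. This is summable in $\ell$, so $E(t)^2\lesssim E(0)^2+\eps_1^3$. Lemma \ref{equiv} completes the proof. \qed

\subsection{Proof of Proposition \ref{P2}}

We claim that, for $|\alpha|\le18$,
\begin{equation}\label{dual}
\Big|\int_I\la N_\alpha,\phi\ra\,dt\Big|\lesssim\eps_1^2\ell^{-14}\|\phi\|_I .
\end{equation}

Consider first the cubic and higher order terms of $N_\alpha$. By \eqref{Hn}, these terms and their space derivatives of order at most two are $O(\eps_1\mathcal B^2)$ in $H^{-5/4}$. So they are $O(\eps_1\mathcal B^2)$ in $L^2$, and \eqref{Bbound} applies.

The quadratic terms give $\HH_3(w_\beta,w_\gamma,\phi)$ with $|\beta|\le9$ and $|\gamma|\le18$. We write this as
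\[
\HH_3(w_\beta^\flat,w_\gamma,\phi)+\HH_3(w_\gamma^\flat,w_\beta^\sharp,\phi)+\HH_3(w_\beta^\sharp,w_\gamma^\sharp,\phi).
\]
By \eqref{T1}, \eqref{Ybound} and Lemma \ref{decomp}, the first two terms contribute $O(\eps_1^2\ell T^{-\kappa/2}\|\phi\|_I)$. By \eqref{T0} and Lemma \ref{decomp}, the third contributes $O(\eps_1^2\ell^{2-16}\|\phi\|_I)$. This proves \eqref{dual}.

Let $v=v_{\alpha,I}$. It solves $(\p_t+i\Lambda)v=-iN_\alpha$ and vanishes at $t_I$. By \eqref{dual} and \eqref{boot}, both applied on $[t_I,t]$,
\[
\|v(t)\|_2^2=2\int_{t_I}^t\la N_\alpha,iv\ra\,ds\lesssim\eps_1^3\ell^{-24}.
\]
By Proposition \ref{P1}, we may apply Lemma \ref{linear} with $\rho\sim\eps_0+\eps_1^{3/2}$. Using \eqref{dual} and \eqref{boot} again, we find
\[
\|v\|_I^2\lesssim\eps_1^3\ell^{-23}+T^{-1/2}\rho^2+\eps_1^2\ell^{-14}\big(\eps_1\ell^{-8}+\ell T^{-1/4}\rho\big)\lesssim(\eps_0^2+\eps_1^3)\,\ell^{-20}.
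\]
This proves Proposition \ref{P2}. \qed

\appendix
\section{Analysis of the Phases}\label{app}

\subsection{The dispersion relation}

As $r\to\infty$, we have $c(r)=\frac52r^{3/2}(1+o(1))$ and $c'(r)\sim r^{1/2}$. If $\dd<\infty$, then as $r\to0$,
\begin{equation}\label{low}
c(r)=\sqrt\dd\,\Big(1+\frac12(3\sigma-\dd^2)r^2+O(r^4)\Big).
\end{equation}

\begin{lemma}\label{convex}
Let $r>0$.
\begin{enumerate}
\item[(i)] If $rc(r)\ge\Lambda(r)$, then $c'(r)>0$.
\item[(ii)] If $\dd<\infty$ and $c(r)=c(0)$, then $c'(r)>0$.
\item[(iii)] There are no $r_1,r_2>0$ with $r_3=r_1+r_2$, $\omega_3=\omega_1+\omega_2$ and $c_1=c_2=c_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=r\Lambda'/\Lambda$, so that $r^2\Lambda''/\Lambda=e(e-1)+re'$. We have $e=1+A-B$, where
\[
A=\frac{\sigma r^2+2r^4}{a(r)},\qquad B=\frac12\Big(1-\frac y{\sinh y}\Big),\qquad y=2\dd r,
\]
and $B=1/2$ if $\dd=\infty$. Direct computation gives
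\[
rA'=\frac{2\sigma r^2+8r^4+2\sigma r^6}{a(r)^2}=2A(1-A)+\frac{4r^4}{a(r)}.
\]
We also have $rB'\le2B(1-B)$. Indeed, this is equivalent to $y^2\cosh y-y\sinh y\le\sinh^2y-y^2$. Both sides are $O(y^4)$, and for $k\ge2$ their coefficients of $y^{2k}/(2k)!$ satisfy $4k(k-1)\le2^{2k-1}$.

Assume $e\ge1$, that is, $A\ge B$. If $A\le3/2$, then
\[
e(e-1)+re'>(A-B)(3-A-3B)\ge0 .
\]
If $A>3/2$, then $e(e-1)>2$ and $re'\ge-1/2$. This proves (i).

Let $\Psi=r\Lambda'-\Lambda$. By (i), $\Psi'=r\Lambda''>0$ wherever $\Psi\ge0$. So if $\Psi(r)\ge0$, then $c$ is strictly increasing on $[r,\infty)$. If $\Psi(r)<0$, then $\Psi<0$ on $(0,r]$, and $\Lambda(s)/s$ is strictly decreasing there. In the latter case $c(r)<\Lambda(r)/r<c(0)$, which proves (ii).

In the situation of (iii), $\Psi(r_3)<0$ would give $\omega_3<\omega_1+\omega_2$. Hence $\Psi(r_1)+\Psi(r_2)=\Psi(r_3)\ge0$. Then $\Psi(r_i)\ge0$ for $i=1$ or $i=2$, so $c_3>c_i$. This is a contradiction.
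\end{proof}

\subsection{The distance from collinearity as a coordinate}

Write $D=\sum s_jr_j$, where $s_j=-1$ for the largest $r_j$ and $s_j=1$ otherwise. Let $\tilde c_j=s_j\iota_jc_j$, and note that $|\tilde c_i-\tilde c_j|\ge|c_i-c_j|$. On a $k$-line, $|dD|=|\tilde c_i-\tilde c_j|\,|d\omega_i|/(c_ic_j)$. Hence
\begin{equation}\label{dD}
Q^2\,|d\omega_i|=\frac{M^2}{c_k|\tilde c_i-\tilde c_j|}\,\frac{|dD|}D .
\end{equation}
By (O), $\int|dD|/D\lesssim\ell$ on the part of any such line which lies in $\mathcal U$.

\begin{lemma}\label{cover}
We can write $\mathcal U=E_*\cup E_1\cup E_2\cup E_3$, where $r_1,r_2,r_3\sim1$ and $|\Phi|\gtrsim1$ on $E_*$, and \eqref{line} holds. For the part of $\mathcal U$ where $1/L\le r_1\le L$, we may take $E_1=\emptyset$ if $\ell$ is replaced by $L^C\ell$ in \eqref{line}.
\end{lemma}

\begin{proof}
For a large constant $C_0$, consider the conditions
\[
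(\mathrm C_0)\quad\mu\le C_0D,\qquad\qquad(\mathrm C_k)\quad M^2\le C_0\,c_k|\tilde c_i-\tilde c_j|\quad(k=1,2,3).
\]
By \eqref{dD}, the points satisfying $(\mathrm C_k)$ may be placed in $E_k$.

If $(\mathrm C_0)$ holds and $r_i=\mu$, we place the point in $E_k$ for some $k\in\{2,3\}\setminus\{i\}$. Since $M^2\lesssim c_jc_k$, we have $Q^2\,|d\omega_i|\lesssim|d\mu|/\mu$, whose integral is $O(\ell)$.

If $(\mathrm C_1)$ holds and $1/L\le r_1\le L$, then $c_1\lesssim L^2\min(c_2,c_3)$. By the triangle inequality, $(\mathrm C_2)$ or $(\mathrm C_3)$ holds with the constant $CC_0L^2$. This gives the last statement.

It remains to describe the set $E_*$ where all four conditions fail. By symmetry, assume $r_1\le r_2\le r_3$. Since $(\mathrm C_0)$ fails, $r_3-r_2\ge\mu/2$ and $r_3\ge3r_1/2$. We show that $(\mathrm C_1)$ or $(\mathrm C_2)$ holds in each of the following regimes.

$\bullet$ \emph{$\lambda$ is small.} If $\dd<\infty$, then \eqref{low} and $3\sigma\ne\dd^2$ give $|c_3-c_1|\gtrsim\lambda^2\gtrsim M^2$. If $\dd=\infty$, then $c_1-c_3\gtrsim1$. So $(\mathrm C_2)$ holds.

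$\bullet$ \emph{$\lambda$ is large.} We have $|c_3-c_1|\gtrsim c_3$, and hence $(\mathrm C_2)$, unless $\dd=\infty$ and $\mu\sim\lambda^{-3}$. In that case $c_1(c_3-c_2)\gtrsim\lambda^{3/2}\mu\lambda^{1/2}\sim\lambda^{-1}$, while $M^2\sim\lambda^{-3/2}$. So $(\mathrm C_1)$ holds.

$\bullet$ \emph{$\lambda\sim1$ and $\mu$ is small.} If $\dd=\infty$, then $c_1$ is large and $(\mathrm C_2)$ holds. If $\dd<\infty$, Lemma \ref{convex}(ii) gives $|c(\lambda)-c(0)|+|c'(\lambda)|\gtrsim1$. So either $|c_3-c_1|\gtrsim1$, or $|c_3-c_2|\gtrsim\mu\gtrsim M^2$.

Thus, for all large $C_0$, $E_*$ lies in a fixed compact subset of $(0,\infty)^3$. As $C_0\to\infty$, it shrinks to the set where $D=0$ and $\tilde c_1=\tilde c_2=\tilde c_3$. On that set $\Phi=\pm(\omega_1+\omega_2-\omega_3)$, which is nonzero by Lemma \ref{convex}(iii). So $|\Phi|\gtrsim1$ on $E_*$ when $C_0$ is large.
\end{proof}

\subsection{Sublevel set estimates}

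\begin{lemma}\label{sublevel}
Let $L\ge2$, $0<\varepsilon<1$ and $v\in\R$. Each of the following sets has measure $O(L^C\varepsilon^\kappa)$.
\begin{enumerate}
\item[(i)] For $|\varrho|\le L$, the set of $r\in[1/L,L]$ where $|c(r)^2(1-\varrho^2/r^2)-v|\le\varepsilon$. Likewise, the set of $r\in[1/L,L]$ where $|c(r)-v|\le\varepsilon$.
\item[(ii)] On any $3$-line, restricted to $r_1\le L$ and $\mu\ge1/L$, the sets
\[
\{0\le D\le\varepsilon\}\qquad\text{and}\qquad\{D\ge1/L,\ |p-v|\le\varepsilon\},
\]
where $p$ is defined in \eqref{defp}.
\end{enumerate}
By symmetry, the bound for $\{0\le D\le\varepsilon\}$ also holds on $2$-lines.
\end{lemma}

\begin{proof}
The second set in (i) reduces to the first with $\varrho=0$. In (ii) we parametrize the line by $r_1$, which changes measures by at most a factor $L^C$. We first prove (i), and prove (ii) with the weaker bound $(L\la r_3\ra)^C\varepsilon^\kappa$.

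\smallskip
\emph{Step 1: an algebraic setting.} We regard $t_j=\tanh(\dd r_j)$, $j=1,2$, as independent variables. Let $\mathcal O$ be the set of $(r_1,r_2,r_3,c_3,t_1,t_2,v,\varrho)$ with the first four entries positive and $0<t_j\le1$. When we study $p$, we also impose $D>0$. For $j=1,2$ define
\[
\omega_j=\big(r_ja(r_j)t_j\big)^{1/2},\qquad\XX_j=\p_{r_j}+\dd(1-t_j^2)\p_{t_j},\qquad c_j=\XX_j\omega_j>0,
\]
and let
\[
\XX=\XX_1-\iota_1\iota_2\frac{c_1}{c_2}\XX_2 .
\]
If $\dd=\infty$, we set $t_j=1$ and $\XX_j=\p_{r_j}$. Along an integral curve of $\XX$, the quantity $\iota_1\omega_1+\iota_2\omega_2$ is constant, and $t_j=\tanh(\dd r_j+u_j)$ for constants $u_j\in\R\cup\{+\infty\}$. The $3$-lines are among these curves. The functions to be studied are
\[
F=c_1^2(1-\varrho^2/r_1^2)-v,\qquad F=r_1\pm r_2\pm r_3,\qquad F=p-v .
\]
The first involves only $r_1,t_1,v,\varrho$, and $\XX$ acts on it as $\XX_1$.

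\smallskip
\emph{Step 2: $F$ does not vanish identically on any integral curve.} The first function is analytic in $r_1$ on a half line and tends to infinity. So it does not vanish on an interval.

Suppose that one of the others vanishes on an arc. Then, for some constant $\tau$,
\begin{equation}\label{ident}
r_2^2=r_1^2+r_3^2-2r_1r_3\gamma,\qquad r_2a(r_2)t_2=(\omega_1+\tau)^2 .
\end{equation}
Here either $\gamma\equiv\pm1$, or $\gamma=\cos\vartheta_2$ satisfies
\begin{equation}\label{gamma}
\Big(\frac{\iota_1\iota_3}{c_1}+\frac\gamma{c_3}\Big)^2=v^2(1-\gamma^2).
\end{equation}
The functions $\omega_1$ and $c_1$ are analytic and positive on a half line in $r_1$. Both $\gamma$ and $r_2$ solve quadratic equations with constant nonzero leading coefficient. We can therefore continue them analytically to $r_1=+\infty$, passing around isolated branch points in the complex plane. The identities \eqref{ident} and \eqref{gamma} persist.

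As $r_1\to+\infty$, $\gamma$ stays bounded, so $r_2=\pm r_1+O(1)$ and $t_2^2=1+O(e^{-\kappa r_1})$. Squaring the second identity in \eqref{ident} gives
\[
r_2^2a(r_2)^2=r_1^2a(r_1)^2+O(r_1^{15/2}).
\]
Since $r^2a(r)^2$ is a polynomial of degree five in $r^2$, it follows that $r_2^2-r_1^2=O(r_1^{-1/2})$. By the first identity, $2r_1\gamma\to r_3>0$.

This is impossible if $\gamma\equiv\pm1$. It is also impossible under \eqref{gamma}. If $v\ne0$, then $\gamma^2$ has a nonzero limit. If $v=0$, then $\gamma=O(1/c_1)=O(r_1^{-3/2})$.

\smallskip
\emph{Step 3: a quantitative bound.} Consider the algebra of functions on $\mathcal O$ generated by the coordinates, by $\omega_1,\omega_2,c_1,c_2$, by $\triangle$ when we study $p$, and by the reciprocals of the positive generators. It is finitely generated, contains $F$, and is stable under $\XX$. Its elements are continuous and semialgebraic.

By Hilbert's basis theorem, the ideal generated by all $\XX^kF$ is generated by those with $k\le k_0$, for some $k_0\ge1$. By Step 2 and analyticity, $\sum_{k\le k_0}|\XX^kF|>0$ on $\mathcal O$.

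Let $\mathcal O_L\subset\mathcal O$ be the compact set where all coordinates are at most $L$ in size, and the positive ones are at least $1/L$. When we study $p$, we also require $D\ge1/L$. By the Tarski--Seidenberg theorem, extrema over $\mathcal O_L$ are semialgebraic functions of $L$. A semialgebraic function of one variable has at most polynomial growth at infinity \cite[Chapter 2]{BCR}. Therefore
\[
\sum_{k\le k_0}|\XX^kF|\gtrsim L^{-C},\qquad\sum_{k\le k_0+1}|\XX^kF|\lesssim L^C\qquad\text{on }\mathcal O_L .
\]
An arc in $\mathcal O_L$ can thus be cut into $O(L^C)$ intervals, on each of which a single derivative of $F$, of order $k\le k_0$, is $\gtrsim L^{-C}$ in size. If $k\ge1$, the standard sublevel set estimate bounds the measure of $\{|F|\le\varepsilon\}$ there by $C(L^C\varepsilon)^{1/k}$. If $k=0$, the set is empty unless $\varepsilon\gtrsim L^{-C}$.

By (O), the parameter sets in the lemma consist of boundedly many arcs. In (ii) these lie in $\mathcal O_{L'}$ with $L'=C(L\la r_3\ra)^C$, unless $v$ is so large that the sublevel set is empty. In (i) the same holds with $L'=CL^C$. This proves (i) and the weaker form of (ii).

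\smallskip
\emph{Step 4: large $r_3$.} Let $r_3\ge L^{C_2}$ with $C_2$ large. Along the line, $\omega_2$ varies by at most $\Lambda(L)$. So $r_3-r_2=\varrho+O(L^C/r_3)$ for a constant $|\varrho|\le L$. Hence
\[
D=r_1-|\varrho|+O(L^C/r_3),\qquad\cos\vartheta_2=\varrho/r_1+O(L^C/r_3).
\]
By \eqref{defp}, $|p|\gtrsim L^{-C}$ and
\[
p^{-2}=c_1^2(1-\varrho^2/r_1^2)+O(L^C/r_3).
\]
Using (i) for the second set, we see that both sets in (ii) have measure $O(L^C(\varepsilon+1/r_3)^\kappa)$. We use this bound if $r_3\ge L^{C_2}\varepsilon^{-\kappa'}$, and the bound from Step 3 otherwise. For small $\kappa'>0$ this proves (ii).
\end{proof}

\end{document}
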